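\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cC}{\mathbb C}
\newcommand{\cR}{\mathbb R}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\lA}{\mathcal A}
\newcommand{\lM}{\mathcal M}
\newcommand{\lO}{\mathcal O}
\newcommand{\lU}{\mathcal U}
\newcommand{\ub}{\overline}

\begin{document}
\title{Brane tilings, winding numbers and tilting bundles}
\author{Claude}
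\date{Autonomous unpublished manuscript}

\begin{abstract}
Bender and Mozgovoy proved that paths and perfect matchings of a consistent
brane tiling define a tilting collection of line bundles on each of the
associated crepant resolutions. We give a short direct proof of this theorem.
Higher cohomology vanishes by a winding number argument in the plane, and
generation reduces to the non-vanishing of a determinant. Neither the derived
McKay correspondence nor the Calabi-Yau property of the quiver potential
algebra is needed.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of a theorem of Bender
and Mozgovoy \cite[Theorem 4.2]{BM}, which goes back to a conjecture of Hanany,
Herzog and Vegh \cite{HHV}. A consistent brane tiling determines a quiver $Q$
on a torus, an algebra $A=\cC Q/(\partial W)$ and, for each generic stability
$\theta$, a toric moduli space $\lM_\theta$ of $A$-modules. The toric prime
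divisors $D_I$ of $\lM_\theta$ are labelled by the $\theta$-stable perfect
matchings $I$. A weak path $u$ in $Q$ crosses $I$ a certain signed number
$\chi_I(u)$ of times, and so defines a line bundle
$\ub L(u)=\lO(\sum\chi_I(u)D_I)$. The theorem says that, if weak paths $u_i$
join a fixed vertex to all the vertices $i$, then the bundles $\ub L(u_i)$ form
a tilting collection.

The proof in \cite{BM} identifies $\bigoplus\ub L(u_i)$ with the universal
bundle by descent along a toric quotient. The tilting property itself is taken
from Van den Bergh \cite[Theorem 6.3.1]{VdB}, who extends the theorem of
Bridgeland, King and Reid \cite{BKR}. On this route one first shows that $A$ is
Cohen-Macaulay and has finite global dimension, and then applies duality and
the intersection theorem of commutative algebra. A second route, due to Ishii
and Ueda \cite{IU2}, is a long induction over brane tilings based on the
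special McKay correspondence. Closest in method to the present paper is the
work of \v Spenko and Van den Bergh \cite{SV}, who check vanishing with the
toric cohomology formula. They treat bundles and stacky resolutions built by a
particular induction, rather than an arbitrary tiling and stability.

Our argument is as follows. A weak path $u$ defines a piecewise linear function
on the toric diagram. The higher cohomology of $\ub L(u)$ vanishes if the
generic level sets of all such functions are single arcs. A closed level curve,
or a second arc, would give a loop of height functions on the periodic quiver
whose slope makes a full turn, while the end of $u$ always stays higher than
its start. These height functions have no local extrema, and we show that such
a turn is then impossible. For generation we use a standard four-term complex
on $\lM_\theta\times\lM_\theta$ (see \cite[Section 4]{IN} and \cite{Gi}) and a
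dimension count borrowed from \cite{BKR}. We only need the support of this
complex, and a determinant is enough to find it.

We quote two facts about brane tilings: the description of the paths in $A$,
which does not involve $\theta$, and the description of the fan of
$\lM_\theta$, which holds for every non-degenerate tiling. We also quote the
toric cohomology formula and the usual criterion for generation. No result
proved in \cite{BM,BKR,IU2,VdB} is used, and no homological property of $A$ is
assumed.

The plan of the paper is the following. Section \ref{sec:prelim} fixes notation
and states the two facts just mentioned. Section \ref{sec:winding} contains the
planar argument. In Section \ref{sec:tilting} we prove the theorem and compute
the endomorphisms of the tilting bundle. Section \ref{sec:examples} illustrates
the planar argument by two examples.

\section{Preliminaries}\label{sec:prelim}
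We keep the notation of \cite{BM,Mo} as far as possible.

Let $Q=(Q_0,Q_1)$ be the quiver dual to a brane tiling of the real
two-dimensional torus $T$. It cuts $T$ into discs, called faces, each bounded
by an oriented cycle. The potential $W$ is the sum of the clockwise face cycles
minus the sum of the anticlockwise ones, and $A=\cC Q/(\partial W)$. The source
and target of an arrow $a$ are denoted by $s(a)$ and $t(a)$. The tiling is
assumed to be consistent throughout (see \cite{Mo}, and \cite{Bo} for a
comparison of the various definitions).

Let $\Lambda$ be the quotient of $\cZ^{Q_1}$ in which the boundaries of all
faces are identified with a single element $\ub\omega$. A weak path $u$ is a
walk in $Q$ whose steps are arrows or inverse arrows. Its weight
$\wt(u)\in\Lambda$ is the signed sum of its steps. Let $M\subset\Lambda$ be the
kernel of the map $\Lambda\to\cZ^{Q_0}$, $a\mapsto t(a)-s(a)$. As $Q$ is
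connected, $M$ consists of the weights of the weak cycles at any given vertex.
It is a lattice of rank $3$, and $M/\cZ\ub\omega=H_1(T,\cZ)$. For
$x\in\Hom(\Lambda,\cR)$ we write $x(u)=x(\wt(u))$ and $\ub x=x|_M$.

A perfect matching is a set $I\subset Q_1$ that contains exactly one arrow of
each face. Let $\lA$ be the set of perfect matchings. The characteristic
function of $I\in\lA$ defines a linear map $\chi_I:\Lambda\to\cZ$ with
$\chi_I(\ub\omega)=1$. We put
$$\Pi=\operatorname{conv}\{\chi_I\mid I\in\lA\},\qquad
\Delta=\{\ub x\mid x\in\Pi\}.$$
Elements of $\Pi$ are non-negative on arrows. The set $\Delta$, called the
toric diagram, is a convex polygon in an affine plane parallel to $H^1(T,\cR)$.
Let $M^+$ be the set of all $m\in M$ that are non-negative on $\Delta$. It
generates the group $M$, because $m+k\ub\omega\in M^+$ for $k\gg0$.

The first fact that we need is known as algebraic consistency. It is due to
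Broomhead \cite{Br} for geometrically consistent tilings and to Bocklandt
\cite{Bo} in general (see also \cite[Section 3]{Mo} and
\cite[Remark 2.1]{BCQ}).

\begin{prp}\label{prp:paths}
Let $u:i\to j$ be a weak path with $\chi_I(u)\ge0$ for all $I\in\lA$. Then
there is a path $i\to j$ of weight $\wt(u)$, and any two such paths are equal
in $A$.
\end{prp}

In particular, for $m\in M^+$ there is a cycle of weight $m$ at each vertex,
and the sum of these cycles is a central element of $A$.

Fix $\theta\in\cZ^{Q_0}$ and write $\theta(S)=\sum_{i\in S}\theta_i$. We assume
that $\theta(Q_0)=0$ and that $\theta$ is generic, that is, $\theta(S)\ne0$ for
$\emptyset\ne S\subsetneq Q_0$. A set $I\subset Q_1$ is called stable if
$\theta(S)>0$ whenever $\emptyset\ne S\subsetneq Q_0$ and all arrows leaving
$S$ belong to $I$. Thus an $A$-module of dimension $\alpha=(1,\dots,1)$ is
$\theta$-stable exactly when its cosupport, the set of arrows acting by zero,
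is stable. Let $\lM_\theta$ be the fine moduli space of such modules
\cite{Ki}. The modules with empty cosupport form the torus
$T_M=\Hom(M,\cC^*)$. Here a weak cycle of weight $m$ acts on the module
$p\in T_M$ by $e^m(p)$, where $e^m$ is the character given by $m$.

The second fact comes from explicit local coordinates on $\lM_\theta$
(see \cite[Sections 4--6]{IU1} and \cite[Section 4]{Mo}, or the summary in
\cite[Section 2]{BCQ}).

\begin{prp}\label{prp:fan}
The space $\lM_\theta$ is a smooth toric variety with torus $T_M$, projective
over $\Spec\cC[M^+]$. Its fan is the cone over a triangulation of $\Delta$.
The map $I\mapsto\ub\chi_I$ is a bijection from the stable perfect matchings to
the vertices of this triangulation. The union of the matchings at the vertices
of any simplex is stable.
\end{prp}

We call $x\in\Pi$ stable if the set $\{a\in Q_1\mid x(a)>0\}$ is stable. Send
each vertex $\ub\chi_I$ of the triangulation to $\chi_I$, where $I$ is stable,
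and extend affinely over the triangles. This gives a continuous section
$$\Delta\to\Pi,\qquad z\mapsto\hat z,$$
of the projection $x\mapsto\ub x$. By Proposition \ref{prp:fan}, every
$\hat z$ is stable.

\section{Winding numbers}\label{sec:winding}
In this section we determine the shape of the level sets of the functions
$z\mapsto\hat z(u)$ on $\Delta$.

A cocycle is an element $\xi\in\Hom(\Lambda,\cR)$ with $\xi(\ub\omega)=0$. It
is the same thing as a cellular $1$-cocycle on $T$, and
$\ub\xi\in H^1(T,\cR)$ is its cohomology class. The difference of two points of
$\Pi$ is a cocycle. The next definition is a discrete version of a condition of
Calabi \cite{Ca} on closed $1$-forms.

\begin{dfn}
A weak path is ascending for a cocycle $\xi$ if $\xi$ is non-negative on each
of its steps, where $\xi(a^{-1})=-\xi(a)$. We call $\xi$ transitive if at every
vertex there is an ascending weak cycle $c$ with $\xi(c)>0$.
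\end{dfn}

If $\xi$ is transitive then $\ub\xi\ne0$. Reversing the cycles shows that
$-\xi$ is transitive as well.

\begin{lmm}\label{lmm:transitive}
Let $x,y\in\Pi$. The cocycle $\xi=x-y$ is transitive in each of the following
cases.
\begin{enumerate}
\item The points $x,y$ are stable and distinct.
\item One of the points $\ub x,\ub y$ is on the boundary of $\Delta$ and the
other is in its interior.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) Let $S$ be the set of vertices that can be reached from a given vertex by
ascending weak paths. An arrow $a$ leaving $S$ has $\xi(a)<0$, so $y(a)>0$. An
arrow $a$ entering $S$ has $\xi(a)>0$, so $x(a)>0$. If $S\ne Q_0$, then the
stability of $y$ gives $\theta(S)>0$ and the stability of $x$ gives
$\theta(Q_0\setminus S)>0$. This contradicts $\theta(Q_0)=0$. Hence there are
ascending weak paths from every vertex to every other. As $\xi\ne0$, it is
positive on some step, and we can complete this step to an ascending weak cycle
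at any vertex.

(2) We may assume that $\ub y$ lies on a side of $\Delta$. Choose a nonzero
$m\in M^+$ that vanishes on this side, so that $y(m)=0<x(m)$. By Proposition
\ref{prp:paths} there is a cycle $c$ of weight $m$ at any vertex. Since
$y(c)=0$, every arrow $a$ of $c$ has $y(a)=0$ and thus $\xi(a)\ge0$. So $c$ is
ascending, and $\xi(c)=x(m)>0$.
\end{proof}

\begin{lmm}\label{lmm:winding}
Let $u$ be a weak path and let $\xi_\tau$, $\tau\in S^1$, be a continuous loop
of transitive cocycles with $\xi_\tau(u)>0$ for all $\tau$. Then the loop
$\ub\xi_\tau$ in $H^1(T,\cR)\setminus\{0\}$ has winding number zero.
\end{lmm}
\begin{proof}
Write $T$ as the quotient of $\cR^2$ by a lattice. The scalar product
identifies $\ub\xi_\tau$ with a nonzero vector $v_\tau\in\cR^2$. We will
construct a continuous branch of $\arg v_\tau$ on $S^1$.

Lift $u$ to a weak path from $p$ to $q$ in the periodic quiver
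$\tilde Q\subset\cR^2$. Let $g_\tau$ be the height function of $\xi_\tau$ on
$\tilde Q$ (cf.\ \cite{KOS}): it grows linearly by $\xi_\tau(a)$ along each
lift of an arrow $a$. We normalize it by $g_\tau(p)=-g_\tau(q)$, so that
$$g_\tau(p)<0<g_\tau(q).$$
The function $g_\tau(z)-\langle v_\tau,z\rangle$ is periodic in $z$. Extend it
continuously from $S^1\times Q$ to $S^1\times T$. Then $g_\tau(z)$ is defined
and continuous on $S^1\times\cR^2$, and
$|g_\tau(z)-\langle v_\tau,z\rangle|\le C$ for some constant $C$. Choose $N$
with $N|v_\tau|^2>C$ for all $\tau$, and put $w_\tau=Nv_\tau$. The function
$g_\tau$ is positive on the ray $[1,\infty)w_\tau$ and negative on the ray
$-[1,\infty)w_\tau$. Consider the open set
$$\Omega_\tau=\{z\mid g_\tau(z)<0\}\times\{z'\mid g_\tau(z')>0\}.$$

Start at $q$ and run repeatedly along the lift of an ascending weak cycle on
which $\xi_\tau$ is positive. Then $g_\tau$ never decreases and tends to
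infinity. So we reach the half-plane $\langle v_\tau,z\rangle>C$, inside which
we go straight to $w_\tau$. Running backwards along such a cycle from $p$, we
reach $-w_\tau$ in the same way. This gives a curve $\gamma$ in $\Omega_\tau$
from $(p,q)$ to $(-w_\tau,w_\tau)$. Fix a value of $\arg(q-p)$, the same for
all $\tau$, and continue $\arg(z'-z)$ along $\gamma$. We arrive at a value
$\varphi(\tau)\in\cR$ of $\arg v_\tau$.

This value is the same for all curves in $\Omega_\tau$ with these ends. Indeed,
$\Omega_\tau$ is a product, so any loop based at $(-w_\tau,w_\tau)$ is
homotopic to a composition of two loops, each of which moves only one of the
two points. The moving point never meets the above ray issuing from the resting
point, and therefore does not wind around that point.

If $\tau'$ is close to $\tau$ then, by compactness, $\Omega_{\tau'}$ contains
both $\gamma$ and the short segment from $(-w_\tau,w_\tau)$ to
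$(-w_{\tau'},w_{\tau'})$. Computing $\varphi(\tau')$ along this curve, we see
that $\varphi$ is continuous.
\end{proof}

\begin{thr}\label{thr:level}
Let $u$ be a weak path and let $f(z)=\hat z(u)+\frac12$. Then the set
$\{z\in\Delta\mid f(z)<0\}$ is empty or contractible.
\end{thr}
\begin{proof}
The function $f$ is affine on each triangle and nonzero at the vertices. So its
zero set is a finite disjoint union of simple closed polygonal curves and of
simple arcs with ends on $\partial\Delta$, and $f$ changes sign across each of
them. A single arc cuts $\Delta$ into two discs. It is therefore enough to show
that there is no closed curve and at most one arc.

Suppose that $z_\tau$, $\tau\in S^1$, is a simple closed curve in the zero set.
Choose a point $z$ enclosed by it with $f(z)\ne0$. For a suitable sign, the
cocycles $\xi_\tau=\pm(\hat z_\tau-\hat z)$ satisfy $\xi_\tau(u)=|f(z)|>0$.
They are transitive by Lemma \ref{lmm:transitive}(1). But
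$\ub\xi_\tau=\pm(z_\tau-z)$ makes a full turn, contrary to Lemma
\ref{lmm:winding}.

Suppose that there are two arcs. Then $f$ changes sign at least four times
along $\partial\Delta$. So there are boundary points $z_1,z_2,z_3,z_4$, in
anticlockwise order, such that $f$ is positive at $z_1,z_3$ and negative at
$z_2,z_4$. Choose interior points $z_+,z_-$ of $\Delta$ with
$f(z_+)>0>f(z_-)$. We move a pair $(x,y)\in\Pi\times\Pi$ around the loop
$$(\hat z_1,\hat z_4)\to(\hat z_3,\hat z_4)\to(\hat z_3,\hat z_2)
\to(\hat z_1,\hat z_2)\to(\hat z_1,\hat z_4).$$
At each stage one point rests and the other follows two straight segments in
$\Pi$, with $x$ passing through $\hat z_+$ and $y$ passing through $\hat z_-$.
By linearity, $x(u)>-\frac12>y(u)$ at all times. The cocycle $x-y$ is
transitive at the four displayed positions by Lemma \ref{lmm:transitive}(1),
and at all other times by Lemma \ref{lmm:transitive}(2). By Lemma
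\ref{lmm:winding}, the vector $\ub x-\ub y$ has winding number zero.

On the other hand, the complement of a boundary point in $\Delta$ is
contractible. So we get the same winding number if, at each stage, the image of
the moving point goes anticlockwise along $\partial\Delta$ instead. The points
$\ub x$ and $\ub y$ then go once around the convex curve $\partial\Delta$
without meeting, and the chord between them makes a full turn. This is a
contradiction.
\end{proof}

\section{Tilting bundles}\label{sec:tilting}
In this section we prove the main theorem. We write $Y=\lM_\theta$.

\begin{dfn}
A finite family of coherent sheaves $(E_i)$ on $Y$ is a tilting collection if
it generates $D^b(\Coh Y)$ and $\Ext^n(E_i,E_j)=0$ for all $i,j$ and all $n>0$.
\end{dfn}

As usual, generation allows shifts, cones and direct summands. Remark
\ref{rmr:summands} shows that in our case summands can be dispensed with.

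Let $D_I\subset Y$ be the toric prime divisor of a stable perfect matching $I$.
For a weak path $u$ we put
$$D(u)=\sum_{I\text{ stable}}\chi_I(u)D_I,\qquad \ub L(u)=\lO_Y(D(u)).$$
Choose a vertex $i_0$ and weak paths $u_i:i_0\to i$ for $i\in Q_0$. Let
$L_i=\ub L(u_i)$ and $\lU=\bigoplus_iL_i$. We begin with a direct proof of the
identification of $\lU$ found in \cite{BM}.

\begin{lmm}\label{lmm:universal}
The algebra $A$ acts on $\lU$ in such a way that the fibre $\lU_p$ is the
stable module represented by $p$, for every $p\in Y$. A cycle of weight $m$
acts by the function $e^m$.
\end{lmm}
\begin{proof}
Let a path $v:i\to j$ act as multiplication by the character
$e^{\wt(u_j^{-1}vu_i)}$. This character has divisor $D(u_i)+D(v)-D(u_j)$, so it
defines a morphism $L_i\to L_j$ with divisor of zeros $D(v)$. The relations of
$A$ hold, because they equate paths of equal weight. The cosupport of $\lU_p$
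is the union of the matchings $I$ with $p\in D_I$, and it is stable by
Proposition \ref{prp:fan}. Hence $\lU$ has a classifying morphism
$Y\to\lM_\theta=Y$. This morphism is the identity on $T_M$ by construction, so
it is the identity everywhere.
\end{proof}

Let $\pi_1,\pi_2:Y\times Y\to Y$ be the projections, let
$\delta:Y\to Y\times Y$ be the diagonal, and let
$H_{i,j}=\pi_1^*L_i^\vee\otimes\pi_2^*L_j$.

\begin{lmm}\label{lmm:complex}
There is a bounded complex $K$ of finite direct sums of the bundles $H_{i,j}$
such that $K$ is exact outside the diagonal and $\lO_Y$ is a direct summand of
$\delta^*K$.
\end{lmm}
\begin{proof}
Let $K$ be the sequence
$$\bigoplus_{i\in Q_0}H_{i,i}\xrightarrow{d^0}
\bigoplus_{a\in Q_1}H_{s(a),t(a)}\xrightarrow{d^1}
\bigoplus_{a\in Q_1}H_{t(a),s(a)}\xrightarrow{d^2}
\bigoplus_{i\in Q_0}H_{i,i},$$
placed in degrees $0,\dots,3$. The outer maps are
$$(d^0\phi)_a=a\phi_{s(a)}-\phi_{t(a)}a,\qquad
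(d^2\eta)_i=\sum_{t(a)=i}a\eta_a-\sum_{s(a)=i}\eta_aa.$$
To define $d^1\psi$, let each arrow $b$ act on $\pi_2^*\lU\oplus\pi_1^*\lU$ by
$\left(\begin{smallmatrix}b&\psi_b\\0&b\end{smallmatrix}\right)$. Then
$\partial W/\partial a$ acts by a strictly upper triangular matrix, and
$(d^1\psi)_a$ is its upper right entry. For $\psi=d^0\phi$ this action is
conjugate to the diagonal one, so $d^1d^0=0$. The identity
$\sum_a[a,\partial W/\partial a]=0$ in $\cC Q$ gives $d^2d^1=0$.

The identity of $\lU$ defines a chain map $\lO_Y\to\delta^*K$. The projection
of $\delta^*K^0=\lO_Y^{Q_0}$ to any one factor is a left inverse of this map.
It remains to prove exactness outside the diagonal.

In the fibre of $K$ at $(p,q)$, the kernel of $d^0$ is $\Hom_A(\lU_p,\lU_q)$,
and the kernel of the transpose of $d^2$ is $\Hom_A(\lU_q,\lU_p)$. The first
cohomology is $\Ext^1_A(\lU_p,\lU_q)$, since $\ker d^1$ parametrizes the
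extensions and $d^0$ accounts for the changes of splitting. For $p\ne q$ the
two modules are stable and non-isomorphic, so both $\Hom$ spaces vanish.
Outside the diagonal, $K$ is therefore quasi-isomorphic to the morphism
$$\ub d:\coker d^0\to\ker d^2$$
between vector bundles of the same rank $\#Q_1-\#Q_0$. Its determinant vanishes
at $(p,q)$ exactly when $\Ext^1_A(\lU_p,\lU_q)\ne0$.

Assume that $p\ne q$ and that at least one of these points is in $T_M$. Then
$e^m(p)\ne e^m(q)$ for some $m\in M^+$. If only one point is in $T_M$, take
$m=\ub\omega$. If both are, use that $M^+$ generates $M$. The central element
of weight $m$ acts on $\lU_p$ and $\lU_q$ by different scalars, so every
extension between them splits. Thus the zeros of $\det\ub d$ lie in
$(Y\setminus T_M)\times(Y\setminus T_M)$, which has codimension $2$. A
non-empty zero set of a section of a line bundle has codimension at most $1$.
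Hence $\ub d$ is an isomorphism.
\end{proof}

\begin{thr}[{\cite[Theorem 4.2]{BM}}]\label{thr:main}
For every consistent brane tiling and every generic $\theta$, the family
$(\ub L(u_i))_{i\in Q_0}$ is a tilting collection on $\lM_\theta$.
\end{thr}
\begin{proof}
We have $\Ext^n(L_i,L_j)=H^n(Y,\ub L(u))$ for $u=u_ju_i^{-1}$. This space is
graded by $M$. By \cite[Theorem 9.1.3]{CLS}, its component of degree $m$ is the
reduced cohomology $\tilde H^{n-1}(\Delta_m,\cC)$, where $\Delta_m$ is the
union of those simplices all of whose vertices $\ub\chi_I$ satisfy
$\chi_I(u)+\chi_I(m)<0$. Compose $u$ with a weak cycle of weight $m$, and let
$f$ be the function attached to the resulting weak path in Theorem
\ref{thr:level}. Then $\Delta_m$ is the full subcomplex on the vertices where
$f<0$. Shrinking the barycentric coordinates of the other vertices to zero
gives a deformation retraction of $\{f<0\}$ onto $\Delta_m$. So $\Delta_m$ is
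empty or contractible, and $H^n(Y,\ub L(u))=0$ for $n>0$.

By the criterion of Neeman and Ravenel (see
\cite[Theorems 2.1.2 and 3.1.1]{BV}), the bundles $L_i$ generate $D^b(\Coh Y)$
on the smooth variety $Y$ if every $E\in D(\QCoh Y)$ with $\RHom(L_i,E)=0$ for
all $i$ is zero. Take such an $E$ and an affine open set $V\subset Y$. Then
$$R\Gamma(Y\times V,H_{i,j}\otimes\pi_1^*E)
=\RHom(L_i,E)\otimes_\cC\Gamma(V,L_j)=0.$$
So the complex $F=K\otimes\pi_1^*E$ satisfies $R\Gamma(Y\times V,F)=0$. The
space $Y\times V$ is covered by $V\times V$ and by the complement of the
diagonal, where $F$ is acyclic. The Mayer-Vietoris sequence gives
$R\Gamma(V\times V,F)=0$. As $V\times V$ is affine, $F$ is acyclic there too.
Hence $F=0$ in the derived category, and so
$\delta^*K\otimes E=L\delta^*F=0$. But $E$ is a direct summand of
$\delta^*K\otimes E$ by Lemma \ref{lmm:complex}. Therefore $E=0$.
\end{proof}

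The winding number argument also gives the global sections, computed in
\cite[Corollary 4.6]{BM} from the derived equivalence.

\begin{crl}
The action of $A$ on $\lU$ induces isomorphisms $e_jAe_i\to\Hom(L_i,L_j)$.
In particular, $\End(\lU)\simeq A$.
\end{crl}
\begin{proof}
The space $\Hom(L_i,L_j)$ has a basis of characters, indexed by the weights of
the weak paths $v:i\to j$ with $D(v)\ge0$. By Proposition \ref{prp:paths}, it
suffices to show that such a $v$ has $\chi_J(v)\ge0$ for all $J\in\lA$. If
$\chi_J(v)<0$, move $\chi_J$ slightly to get $y\in\Pi$ with $y(v)<0$ and with
$\ub y$ in the interior of $\Delta$. Let $z_\tau$ go once around
$\partial\Delta$. The cocycles $\hat z_\tau-y$ are positive on $v$, and they
are transitive by Lemma \ref{lmm:transitive}(2). Their classes make a full
turn, contrary to Lemma \ref{lmm:winding}.
\end{proof}

\begin{rmr}\label{rmr:summands}
Tilting theory \cite[Theorem 7.6]{HV} now shows that the noetherian algebra $A$
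has finite global dimension and that $\RHom(\lU,-)$ identifies $D^b(\Coh Y)$
with $D^b(\operatorname{mod}A^{\rm op})$. Any positive function
$Q_1\to\cZ$ with equal sums over all faces, such as $\sum_{I\in\lA}\chi_I$,
grades $A$ with $A_0=\cC^{Q_0}$. By \cite[\S6, Theorem 7]{Qu}, the group
$K_0(A)$ is then generated by the modules $e_iA$. So every finitely generated
projective module is the cokernel of a split injection between finite sums of
these modules. Consequently the bundles $L_i$ generate $D^b(\Coh Y)$ by shifts
and cones alone.
\end{rmr}

\section{Examples}\label{sec:examples}
The function $f$ of Theorem \ref{thr:level} makes sense for any element of
$\Lambda$ in place of $\wt(u)$. The two examples below show that both
configurations excluded in the proof can then occur. It is thus essential that
$u$ has just one start and one end.

\subsection{Conifold}
The quiver has arrows $a_1,a_2:0\to1$ and $b_1,b_2:1\to0$. Each arrow is a
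perfect matching, and $\Delta$ is a square with vertices $a_1,b_1,a_2,b_2$ in
cyclic order. A weak path $u:i\to j$ satisfies
$$\chi_{a_1}(u)+\chi_{a_2}(u)-\chi_{b_1}(u)-\chi_{b_2}(u)=j-i.$$
Four changes of sign of $f$ on $\partial\Delta$ would force $|j-i|\ge2$, which
is impossible. The element $-a_1-a_2\in\Lambda$ does give two arcs. For
$\theta=(-1,1)$ they cut off the two corners where $f<0$, and this produces a
nonzero class in $H^1(\lM_\theta,\lO(-2))$.

\subsection{Orbifold \texorpdfstring{$\cC^3/\cZ_3$}{C3/Z3}}
Let $\cZ_3$ act by scalars. The quiver has vertices $0,1,2$ and three arrows
from each vertex to the next one in cyclic order. The diagram $\Delta$ is a
triangle, with corner matchings $I_1,I_2,I_3$ and one interior lattice point.
For $\theta=(-2,1,1)$, the stable matching $J$ at this point consists of the
arrows $2\to0$. A weak path $u:i\to j$ satisfies
$$\chi_{I_1}(u)+\chi_{I_2}(u)+\chi_{I_3}(u)-3\chi_J(u)=j-i.$$
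A closed curve in the zero set of $f$ would force $|j-i|\ge3$, which is
impossible. Minus the sum of the three arrows $0\to1$ does give a closed curve,
and this produces a nonzero class in $H^2(\lM_\theta,\lO(-3))$.

\end{document}
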